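\documentclass[11pt,twoside]{article}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=32mm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ZR}{\mathrm{ZR}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\et}{\text{\'et}}
\newcommand{\as}{\mathrm{as}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\Nm}{\mathrm{N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
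\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\begin{document}
\title{The coherent cohomology of the maximal abelian cover of a variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

In \cite{HH}, Hochster and Huneke proved that the higher cohomology of the structure sheaf of a projective variety in characteristic $p$ is killed by a finite cover. Their method was simplified in \cite{HL}. Bhatt extended the result to all proper morphisms of Noetherian $\Fp$-schemes in \cite{Bh1}, and proved a mixed characteristic version for alterations in \cite{Bh2}. In characteristic $p$, the covers are made by solving the additive equations which describe the action of Frobenius on cohomology. Their Galois groups therefore involve the monodromy of that action, which can be as large as $\mathrm{GL}_n(\Fp)$.

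Sannai and Singh took up in \cite{SS} the problem of which Galois groups are really needed. In degree one the monodromy cannot be avoided (Remarks \ref{sharp}). Over an algebraically closed field the classical construction does give an abelian group, but the cover has cohomology of its own, so the construction has to be repeated indefinitely.

Galois theory suggests that much less should be needed from degree two onwards. Bogomolov conjectured in \cite{Bo} that the maximal abelian extension $K^{\ab}$ of a function field $K$ over an algebraically closed field has cohomological dimension at most one (see also \cite{Po}, \cite{CGR}). Thus a single layer of radicals from $K$ should kill the higher cohomology of \emph{every} finite extension of $K$. A pro-$p$ variant for finitely generated Galois groups follows from \cite{Ps} and \cite{QW}, but to our knowledge the statement above is open even for $\mathbb{C}(x,y)$. At a prime equal to the characteristic it says nothing. However, we will see that in characteristic zero it is equivalent to a vanishing theorem for the coherent cohomology of $p$-adic models, and that theorem also makes sense in characteristic $p$.

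In Section \ref{charp}, we prove this vanishing theorem in characteristic $p$, which settles the problem of Galois groups for alterations in all degrees $\ge 2$. Let $Y$ be integral and proper over any Noetherian $\Fp$-algebra, and let $K$ be any subfield over which its function field is finite. We show that $\rH^i(Y,\sO_Y)$ is killed, for all $i\ge 2$, by an alteration whose function field is generated by purely inseparable elements and by roots of equations $z^p-z=f$ with $f\in K$ (Theorem \ref{coherent}). So elementary abelian $p$-groups always suffice, whatever the monodromy. They may be taken to come from any variety which $Y$ covers, and the new cohomology they create dies in the same abelian tower. The same holds for \'etale cohomology with coefficients in any $\Fp$-local system, so the fundamental group of the tower has free Sylow $p$-subgroups.

The proof rests on showing that the sheaf $\sO+K$ on a Zariski--Riemann space is acyclic, after which the Frobenius action forces the vanishing. Three classical ideas are used. Forms without zeros in the residue fields give partitions of unity, as in the work of Dress, Gilmer and Roquette on holomorphy rings (\cite{Dr}, \cite{Gi}, \cite{Ro}). Acyclicity is tested on Laurent covers, as in \cite{Ta}. An element close to its conjugates is close to the ground field, as in \cite{Ax}. The new ingredient is a single binary form which is anisotropic, with a controlled error, at all the non-split valuations of an arbitrary Galois extension.

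Section \ref{mixed} is independent of Section \ref{charp}. There we use Scholze's comparison theorem to prove the equivalence mentioned above, and we deduce from the norm residue theorem that Kummer alterations almost kill the higher coherent cohomology of a $p$-adic model modulo $p^n$. We do not prove Bogomolov's conjecture in characteristic zero; Remark \ref{gap} identifies the step which fails.

\section{Abelian Alterations in Characteristic $p$}\label{charp}

All fields in this section have characteristic $p>0$.

\begin{definition}
For a field $L$, let $\ZR(L)$ be the set of valuation rings with fraction field $L$, including $L$ itself. For $w\in\ZR(L)$, write $O_w$ for the ring, $\m_w$ for its maximal ideal and $|\cdot|_w$ for the valuation, written multiplicatively. The topology is generated by the sets $\{w: |x|_w\le 1\}$, for $x\in L$. Let $\sO$ be the subsheaf of the constant sheaf $L$ with stalks $O_w$. For a subfield $K\subset L$, let $\sO\cap K$ and $\sO+K$ be the subsheaves with stalks $O_w\cap K$ and $O_w+K$.
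\end{definition}

The space $\ZR(L)$ is spectral, and the generisations of $w$ are the localisations of $O_w$. It is irreducible, the trivial valuation being the generic point. Hence constant sheaves are flabby, and a section of a subsheaf of $L$ over a non-empty open set is an element of $L$ lying in each stalk.

We use two standard facts. Firstly, the cohomology of a cofiltered limit of spectral spaces along spectral maps, with coefficients in a colimit of inverse images, is the colimit of the cohomology groups (\cite{St} Tag 0A37). We refer to this as continuity.

Secondly, let $L/K$ be finite and $V$ a valuation ring of $K$. The integral closure $B$ of $V$ in $L$ is the intersection of the at most $[L:K]$ valuation rings lying over $V$. It is a B\'ezout domain, and its localisations at primes are the valuation rings of $L$ containing $V$ (\cite{Bou} \S\S 7--8).

\subsection{Anisotropic forms}

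Fix a Galois extension $L/K$ with group $G$ of finite order $n$, and a finite $G$-stable subset $\Theta\subset L$ not contained in $K$. We say that $g\in G$ fixes $w$ if $gO_w=O_w$. In that case $|gx|_w=|x|_w$ for all $x$, since an ordered group has no non-trivial automorphism of finite order. Therefore
\begin{equation}\label{basic}
|x|_w\ \ge\ |gx-x|_w \quad\text{whenever $g$ fixes $w$.}
\end{equation}

\begin{definition}
For $g\in G$ and $w\in\ZR(L)$, let
$$
\Delta_g(w):=\max_{\vartheta\in\Theta}\ \frac{|g\vartheta-\vartheta|_w}{\max(1,|\vartheta|_w)\,\max(1,|g\vartheta|_w)}\ \le 1 .
$$
\end{definition}

If $\vartheta=x/y$, the corresponding term equals
\begin{equation}\label{chordal}
\frac{|y\,(gx-x)-x\,(gy-y)|}{\max(|x|,|y|)\,\max(|gx|,|gy|)}.
\end{equation}

\begin{lemma}\label{local}
Assume that $K$ contains a finite field $k$ with more than $n^2$ elements. Then there exist $\delta_1,\ldots,\delta_r\in K^{\times}$ and $\theta_1,\ldots,\theta_r\in L$ such that, for all $w\in\ZR(L)$, all $g\in G$ and all $i$,
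$$
|\theta_i|_w\le e_i^{-1},\qquad |g\theta_i-\theta_i|_w\ge e_i^{4}\,\Delta_g(w),
$$
where $e_i:=|\delta_i|_w/\max_j|\delta_j|_w$.
\begin{proof}
Fix $v\in\ZR(K)$, and let $B$ be the integral closure of $O_v$ in $L$. Write each $\vartheta\in\Theta$ as $x/y$, with $xx'+yy'=1$ and $x,y,x',y'\in B$. Let $S$ be the finite set of all the $x$ and $y$.

If $w$ lies over $v$ and $g$ moves some element of $S$, then the condition
$$
|g\theta-\theta|_w<\max_{s\in S}|gs-s|_w
$$
defines a proper subspace of the $k$-span of $S$. There are at most $n^2$ such subspaces, so we may choose $\theta$ in the span and outside all of them. For each $g$ moving some element of $S$, the quotients $(gs-s)/(g\theta-\theta)$, for $s\in S$, then lie in $B$.

Let $T\subset O_v$ be the set of non-zero coefficients of the characteristic polynomials over $K$ of these quotients, of $\theta$, and of all the $x,y,x',y'$. It is finite and contains $1$. Now let $w\in \ZR(L)$ be arbitrary, and put $M:=\max_{t\in T}|t|_w$. Each of the elements just listed, and each of its conjugates, has valuation at most $M$. So the denominator of \eqref{chordal} is at least $M^{-2}$, and the numerator is at most $M^2|g\theta-\theta|_w$. Thus
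\begin{equation}\label{M}
|\theta|_w\le M,\qquad \Delta_g(w)\le M^4|g\theta-\theta|_w .
\end{equation}

As $v$ varies, the open sets $\{v': T\subset O_{v'}\}$ cover $\ZR(K)$. Choose a finite subcover, given by $T_1,\ldots,T_d$, with associated elements $\theta^{(j)}$ and functions $M_j\ge 1$. Let $(\delta_i,\theta_i)$ run through the pairs
$$
\Big(\prod_{l\ne j}t_l,\ \theta^{(j)}\Big),\qquad 1\le j\le d,\quad t_l\in T_l .
$$
At each $w$ one of the $M_l$ equals $1$, so $\max_i|\delta_i|_w=\prod_l M_l$. If $\theta_i$ comes from the index $j$, it follows that $M_j\le e_i^{-1}$, and \eqref{M} gives the result.
\end{proof}
\end{lemma}

For a polynomial $\Phi$, write $\|\Phi\|_w$ for the largest valuation of a coefficient.

\begin{theorem}\label{form}
There exist a non-zero homogeneous polynomial $\Phi\in K[X_1,X_2]$ of some degree $m\ge 1$, and an integer $E\ge 1$, such that
$$
|\Phi(a,b)|_w\ \ge\ \Delta_g(w)^E\,\|\Phi\|_w\,\max(|a|_w,|b|_w)^m
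$$
for all $a,b\in K$, all $w\in\ZR(L)$ and all $g\in G$ fixing $w$.
\begin{proof}
First assume the hypothesis of Lemma \ref{local}. Let $z_1,\ldots,z_{2r}$ be the linear forms $\delta_iX_1$ and $\delta_iX_2$, and re-index so that $\theta_j,e_j$ are those attached to the coefficient of $z_j$. Put $m_j:=2n^{j-1}$, and define
$$
h_0:=0,\qquad h_j:=\Nm_{L/K}\big(h_{j-1}+\theta_j z_j^{m_j}\big)\in K[X_1,X_2].
$$
Then $h_j$ is homogeneous of degree $m_{j+1}$. Set $\Phi:=h_{2r}$.

Fix $w$, an element $g$ fixing it, and $(a,b)\neq(0,0)$. Write $\Delta:=\Delta_g(w)$. Multiplying all the $\delta_i$ by one element of $K^{\times}$ changes $\Phi$ by a scalar and leaves the $e_i$ unchanged. We may therefore assume that $\max_i|\delta_i|_w=1$, and likewise that $\max(|a|_w,|b|_w)=1$.

For $\gamma\in G$, define $w'$ by $|x|_{w'}=|\gamma x|_w$. It agrees with $w$ on $K$ and is fixed by $g':=\gamma^{-1}g\gamma$. Since $\Theta$ is $G$-stable, $\Delta_{g'}(w')=\Delta$. By Lemma \ref{local}, $\|\theta_jz_j^{m_j}\|_{w'}\le 1$ for every $\gamma$, so $\|h_j\|_w\le 1$ by induction.

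Now evaluate all the forms at $(a,b)$, and put $s:=h_{j-1}+\theta_jz_j^{m_j}\in L$. Since $|z_j|\le e_j$, Lemma \ref{local} and \eqref{basic} give
$$
|s|_{w'}\ \ge\ |g's-s|_{w'}\ \ge\ |z_j|^{m_j+4}\,\Delta .
$$
Also $|\theta_jz_j^{m_j}|_{w'}\le|z_j|$, because $m_j\ge 2$. So if $|z_j|<|h_{j-1}|$, then $|s|_{w'}=|h_{j-1}|$. In either case
$$
|s|_{w'}\ \ge\ \max(|h_{j-1}|,|z_j|)^{m_j+4}\,\Delta,
$$
and the product over $\gamma$ gives
$$
|h_j|\ \ge\ \big(\max(|h_{j-1}|,|z_j|)^{m_j+4}\,\Delta\big)^n .
$$
Define $E_0:=0$ and $E_j:=n((m_j+4)E_{j-1}+1)$. There is an index $j_0$ with $|z_{j_0}|=1$, and by induction $|h_j|\ge\Delta^{E_j}$ for all $j\ge j_0$. Hence $|\Phi(a,b)|\ge \Delta^{E}\ge\Delta^E\|\Phi\|_w$, for $E:=E_{2r}$. Taking $w$ trivial and $g$ moving an element of $\Theta$ gives $\Delta=1$, so $\Phi\ne 0$.

In general, choose a prime $\ell\nmid n$ with $p^{\ell}>n^2$. If $\mathbb{F}_{p^{\ell}}\not\subset K$, then $K':=K\mathbb{F}_{p^\ell}$ has degree $\ell$ over $K$, and $LK'/K$ is Galois with group $G\times\Z/\ell$. Let $\Phi'$ be the form obtained above for $LK'/K'$ and $\Theta$. If $g$ fixes $w$, then each extension of $w$ to $LK'$ is fixed by some $(g,c)$, and hence by $(g,1)$, which is a power of $(g,c)$. So the inequality holds for $\Phi'$ at every extension of $w$. Since $\|\cdot\|$ is multiplicative, $\Phi:=\Nm_{K'/K}\Phi'$ has the required property, with $m$ and $E$ multiplied by $\ell$.
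\end{proof}
\end{theorem}

\subsection{Partitions of unity}

In this subsection $K$ is perfect, and $\sF$ denotes the sheaf $\sO+K$.

\begin{lemma}\label{approx}
Let $L/K$ be Galois of degree $n$. Take $w\in\ZR(L)$ and $t\in K^{\times}$ with $\m_w=\sqrt{tO_w}$. If $\vartheta\in O_w$ satisfies $|g\vartheta-\vartheta|_w\le|t|_w^{2n}$ for all $g$ fixing $w$, then there exists $f\in K$ with $|\vartheta-f|_w\le|t|_w^2$.
\begin{proof}
Let $D$ be the group of elements fixing $w$, of order $p^ad$ with $p\nmid d$. Let $\sigma$ be the elementary symmetric function of degree $p^a$ in the elements $g\vartheta$, for $g\in D$. Then
$$
\sigma\equiv\binom{p^ad}{p^a}\vartheta^{p^a}=d\,\vartheta^{p^a}\mod t^{2n}O_w .
$$
Put $V:=O_w\cap K$. As $\sigma$ lies in the decomposition field $L^D$, it lies in the henselisation $V^{\mathrm h}$. The local ring $V/t^{2n}$ has dimension zero, so is henselian, and therefore $V^{\mathrm h}/t^{2n}=V/t^{2n}$. Thus $\sigma\equiv f_0 \bmod t^{2n}$ for some $f_0\in V$. The element $f:=(f_0/d)^{1/p^a}$ of $K$ satisfies $|\vartheta-f|^{p^a}\le|t|^{2n}\le |t|^{2p^a}$.
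\end{proof}
\end{lemma}

\begin{lemma}\label{mv}
Let $L/K$ be finite, $U\subset\ZR(L)$ a quasi-compact open subset, and $u\in K^{\times}$. Write $U_{\pm}:=\{w\in U: |u^{\pm1}|_w\le 1\}$. Then
$$
\sF(U_+)\oplus\sF(U_-)\to\sF(U_+\cap U_-)
$$
is surjective.
\begin{proof}
We may assume that $U$ is non-empty. Take $b\in\sF(U_+\cap U_-)\subset L$; we may assume that $b\notin K$. We will find $\rho\in K$ with $\rho b\in\sF(U_+)$ and $(1-\rho)b\in\sF(U_-)$.

If $w\in U_+$, then $O_w[u^{-1}]$ is a point of $U_+\cap U_-$. Hence $u^N(b-f)\in O_w$ for some $N\ge 1$ and $f\in K$. This condition is open in $w$, and persists when $N$ is increased. The same applies to $U_-$ and $u^{-1}$. By quasi-compactness, after replacing $u$ by a positive power (which does not change $U_\pm$), there is a finite set $\Theta\subset L$ such that
\begin{equation}\label{theta}
\text{for each $w\in U_{\pm}$, some $\vartheta\in\Theta\cap O_w$ is congruent to $u^{\pm1}b$ modulo $K$.}
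\end{equation}

Let $\tilde L$ be a Galois closure of $L/K$, of degree $n$, and enlarge $\Theta$ to a finite Galois-stable subset of $\tilde L$. It is not contained in $K$, so Theorem \ref{form} gives $\Phi$, $m$ and $E$. Write $\Phi=cX_2^m+X_1\Psi$, and choose a power $q$ of $p$ with $q\ge 2nE$. Applying Theorem \ref{form} to the trivial valuation shows that $\Phi(u^q,1)\ne0$. As $K$ is perfect, we may define $\rho\in K$ by
$$
\rho^q=\frac{u^q\,\Psi(u^q,1)}{\Phi(u^q,1)},\qquad\text{so that}\qquad (1-\rho)^q=\frac{c}{\Phi(u^q,1)} .
$$
Put $\lambda_+:=\rho u^{-1}$ and $\lambda_-:=(1-\rho)u$. For $w\in\ZR(\tilde L)$ and $g$ fixing $w$, Theorem \ref{form} gives
\begin{equation}\label{slack}
|\lambda_{\pm}|_w^q\ \Delta_g(w)^E\le 1\qquad\text{if } |u^{\pm1}|_w\le1 .
\end{equation}

Take $w\in U_{\pm}$, extend it to $\tilde L$, and choose $\vartheta$ as in \eqref{theta}. Since $\rho b=\lambda_+ub$ and $(1-\rho)b=\lambda_-u^{-1}b$, it suffices to show that $\lambda_{\pm}\vartheta\in O_w+K$. This is clear if $\lambda_{\pm}\in O_w$.

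Otherwise $t:=\lambda_{\pm}^{-1}$ lies in $\m_w$. Let $O_{w'}$ be the localisation of $O_w$ at the prime $\sqrt{tO_w}$. Then $\m_{w'}=\sqrt{tO_{w'}}\subset O_w$, and $O_{w'}$ contains $\vartheta$ and $u^{\pm1}$. If $g$ fixes $w'$, then \eqref{slack} gives
$$
|g\vartheta-\vartheta|_{w'}^E\ \le\ \Delta_g(w')^E\ \le\ |t|_{w'}^{q}\ \le\ |t|_{w'}^{2nE}.
$$
By Lemma \ref{approx}, there exists $f\in K$ with $|\vartheta-f|_{w'}\le|t|_{w'}^2$. Thus $\lambda_\pm(\vartheta-f)\in\m_{w'}\subset O_w$, as required.
\end{proof}
\end{lemma}

\begin{theorem}\label{acyclic}
Let $F$ be an algebraic extension of the perfect field $K$, and $U\subset\ZR(F)$ a quasi-compact open subset. Then
$$
\rH^i(U,\sO+K)=0\quad\text{for all } i>0 .
$$
\begin{proof}
The pair $(K,F)$ is the filtered union of pairs $(K_1,F_1)$, with $K_1$ perfect of finite transcendence degree over $\Fp$, and $F_1/K_1$ finite. By continuity we may assume that $(K,F)$ is such a pair. All valuations then have finite rank.

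We use induction on $i$, for all $U$ simultaneously. For $u\in K^{\times}$, the Mayer--Vietoris sequence shows that
$$
\rH^i(U,\sF)\to \rH^i(U_+,\sF)\oplus \rH^i(U_-,\sF)
$$
is injective. This follows from Lemma \ref{mv} if $i=1$, and from the inductive hypothesis if $i>1$.

Suppose that $\xi\in \rH^i(U,\sF)$ is non-zero. By repeated use of this injectivity, each finite set $S\subset K^{\times}$ admits a function $\epsilon:S\to\{\pm1\}$ such that $\xi$ is non-zero on
$$
\{w\in U:\ |u^{\epsilon(u)}|_w\le 1\ \text{ for all } u\in S\}.
$$
These functions form an inverse system of non-empty finite sets, so there is one function $\epsilon:K^{\times}\to\{\pm1\}$ which works for all $S$. The subring $V$ generated by the $u^{\epsilon(u)}$ is a valuation ring of $K$. By continuity, $\xi$ is non-zero on
$$
W:=\{w\in U:\ V\subset O_w\}.
$$

Now $W$ is an open subset of the finite space $\Spec B$, where $B$ is the integral closure of $V$ in $F$. As $B$ is a B\'ezout domain, $W$ is a principal open subset, so $\rH^1(W,\sO)=0$. Also $\rH^1(W,K)=0$, because $W$ is irreducible.

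The generisations of a point of $W$ form an open chain. Every non-empty open subset of such a chain has a unique closed point, so carries no higher cohomology. Adding the chains one at a time, Mayer--Vietoris shows that every sheaf on $W$ has vanishing cohomology in degrees $\ge 2$. Hence $\rH^1(W,-)$ is right exact. Since $\sF$ is a quotient of $\sO\oplus K$, we obtain $\rH^i(W,\sF)=0$ for all $i>0$, a contradiction.
\end{proof}
\end{theorem}

\subsection{Vanishing of cohomology}

Let $K$ now be any field of characteristic $p$. Write $\varphi$ for Frobenius, and $\wp:=\varphi-1$.

\begin{definition}
Let $K^{\as}$ be the perfect closure of the field generated over $K$ by the roots of all the equations $z^p-z=f$, for $f\in K$.
\end{definition}

Thus a finite subextension of $K^{\as}/K$ is purely inseparable over an elementary abelian $p$-extension. For the rest of this section, $F$ is an arbitrary algebraic extension of $K^{\as}$. It is a perfect field.

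\begin{theorem}\label{main}
If $U\subset\ZR(F)$ is an intersection of quasi-compact open subsets, then
$$
\bH^i(U,\ \sO\xrightarrow{\ \wp\ }\sO)=0\quad\text{for all } i\ge 2,
$$
the complex being placed in degrees $0$ and $1$.
\begin{proof}
By continuity we may assume that $U$ is quasi-compact and open. Replacing $K$ by its perfect closure does not change $K^{\as}$, so we may also assume that $K$ is perfect.

Put $\sA:=\sO\cap K$. Then $\sO/\sA\cong(\sO+K)/K$ has no higher cohomology on $U$, by Theorem \ref{acyclic} and the flabbiness of $K$. So the complex $\wp:\sO/\sA\to\sO/\sA$ has no hypercohomology in degrees $\ge 2$, and
$$
\bH^i(U,\sA\xrightarrow{\wp}\sA)\to\bH^i(U,\sO\xrightarrow{\wp}\sO)
$$
is surjective for $i\ge2$.

This map factors through the hypercohomology of $\wp:\sB\to\sA$, where $\sB:=\wp^{-1}\sA\subset\sO$. If $f\in O_w\cap K$, then the roots of $z^p-z=f$ lie in $F$ and are integral, so lie in $O_w$. Thus $\wp:\sB\to\sA$ is surjective. Its kernel is the constant sheaf $\Fp$, which is flabby. The surjection is therefore zero.
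\end{proof}
\end{theorem}

Fix an integral separated Noetherian scheme $Y$, whose function field $L$ is a subfield of $F$ with $F/L$ algebraic. The main example is $F=LK^{\as}$, for $L/K$ finite.

\begin{definition}\label{alt}
An $F$-alteration of $Y$ is a proper surjective morphism $Y'\to Y$, with $Y'$ integral, together with an $L$-embedding of the function field of $Y'$ in $F$.
\end{definition}

The $F$-alterations form a cofiltered system. Its limit as a ringed space is the subspace $U\subset\ZR(F)$ of valuations having a centre on $Y$ (see \cite{Te}). Since $U$ is a finite union of sets $\{w:A\subset O_w\}$, for subrings $A\subset L$, it is an intersection of quasi-compact open subsets. Continuity, the Artin--Schreier sequence and Theorem \ref{main} now give
\begin{equation}\label{const}
\varinjlim_{Y'}\rH^i_{\et}(Y',\Fp)=\bH^i(U,\sO\xrightarrow{\wp}\sO)=0\quad\text{for } i\ge2 .
\end{equation}

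\begin{lemma}\label{etale}
If $Z\to Y$ is \'etale, separated and of finite type, then
$$
\varinjlim_{Y'}\rH^i_{\et}(Y'\times_YZ,\Fp)=0\quad\text{for all } i\ge2 .
$$
\begin{proof}
After replacing $Y$ by an $F$-alteration, it suffices to kill a class $\xi\in \rH^i_{\et}(Z,\Fp)$. Write $Z\times_Y\Spec F=\coprod_j\Spec F_j$. Each $F_j$ is finite over $F$, and lies over the generic point of a component $Z_j$ of $Z$. By \eqref{const}, some $F_j$-alteration $Z_j'\to Z_j$ kills $\xi$. The proper morphism $Z':=\coprod_jZ'_j\to Z$ acquires a section after base change along $\Spec F\to Y$. It remains to show that $Y'\times_YZ\to Z$ factors through $Z'$ for some $Y'$.

The section is defined over the generic point of some $F$-alteration $Y_1$; let $Z_1\subset Y_1\times_YZ'$ be its closure. By the flattening theorem (\cite{RG} I.5.2.2), there is a blow-up $Y'\to Y_1$ for which the strict transform $Z_2$ of $Z_1$ is flat over $Y'$. The morphism $Z_2\to Y'\times_YZ$ is proper, and it is flat because its target is \'etale over $Y'$. It is an isomorphism over the generic point of $Y'$. It is therefore finite locally free of rank one, so is an isomorphism.
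\end{proof}
\end{lemma}

\begin{theorem}\label{coherent}
Assume that $Y$ is proper over a Noetherian $\Fp$-algebra $A$. Then
$$
\varinjlim_{Y'}\rH^i(Y',\sO_{Y'})=0\quad\text{for all } i\ge2 .
$$
In particular, there is an $F$-alteration $Y'\to Y$ for which $\rH^i(Y,\sO_Y)\to \rH^i(Y',\sO_{Y'})$ is zero for all $i\ge2$.
\begin{proof}
Fix $i\ge2$, and let $H$ be the colimit. It is a union of finitely generated $\varphi$-stable $A$-submodules. Since $F$ is perfect, $\varphi$ is bijective on $\sO$, and hence on $H=\rH^i(U,\sO)$.

Let $A'$ be an \'etale $A$-algebra. Then $\varphi$ is bijective on $H\otimes_AA'$, because the relative Frobenius of $A'/A$ is an isomorphism. By flat base change, $H\otimes_AA'=\varinjlim \rH^i(Y'\otimes_AA',\sO)$. The kernel of $\wp$ on this module is a quotient of $\varinjlim \rH^i_{\et}(Y'\otimes_AA',\Fp)$, which is zero by Lemma \ref{etale}. Passing to the limit, both $\varphi$ and $\wp$ are injective on $H\otimes_AA^{\mathrm{sh}}$, for every strict henselisation $A^{\mathrm{sh}}$ of $A$.

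Suppose that $H_0\subset H$ is a non-zero finitely generated $\varphi$-stable submodule. Take $A^{\mathrm{sh}}$ at a minimal prime of its support, with maximal ideal $\mathfrak n$. Then $N:=H_0\otimes_AA^{\mathrm{sh}}$ is non-zero and of finite length. For large $e$ we have $\varphi^e(\mathfrak nN)\subset\mathfrak n^{p^e}N=0$, so $\mathfrak nN=0$.

Thus $N$ is a finite dimensional vector space over a separably closed field, with an injective $p$-linear operator $\varphi$. The spans of the sets $\varphi^e(N)$ stabilise at a non-zero subspace, on which the linearisation of $\varphi$ is bijective. By Lang's theorem this subspace has a basis of $\varphi$-fixed vectors, contradicting the injectivity of $\wp$. Hence $H=0$.

The last statement follows because $\bigoplus_i\rH^i(Y,\sO_Y)$ is a finitely generated $A$-module.
\end{proof}
\end{theorem}

The next two results do not need properness.

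\begin{corollary}\label{locsys}
For every local system $\bV$ of finite dimensional $\Fp$-vector spaces on $Y$,
$$
\varinjlim_{Y'}\rH^i_{\et}(Y',\bV)=0\quad\text{for all } i\ge2 .
$$
\begin{proof}
Let $Z\to Y$ be the finite \'etale cover corresponding to a Sylow $p$-subgroup of the monodromy group. Its degree is prime to $p$, so $\rH^i_{\et}(Y',\bV)$ injects into $\rH^i_{\et}(Y'\times_YZ,\bV)$. On $Z$, the sheaf $\bV$ is a successive extension of copies of $\Fp$, and Lemma \ref{etale} applies.
\end{proof}
\end{corollary}

\begin{corollary}
The Sylow $p$-subgroups of $\Pi:=\varprojlim_{Y'}\pi_1(Y',\Spec\bar F)$ are free pro-$p$ groups.
\begin{proof}
A finite $\Fp[\Pi]$-module comes from a local system $\bV$ on some $F$-alteration. For all later $Y'$, the map $\rH^2(\pi_1(Y'),\bV)\to \rH^2_{\et}(Y',\bV)$ is injective. So $\rH^2(\Pi,\bV)=0$ by Corollary \ref{locsys}, and $\cd_p\,\Pi\le1$.
\end{proof}
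\end{corollary}

\begin{remarks}\label{sharp}
\begin{enumerate}
\item Taking $K=L$ and $F=K^{\as}$ in Theorem \ref{coherent} shows that an elementary abelian Galois group suffices over any base. If $Y$ is a projective variety of dimension $d$ over a field, we may instead take $K$ to be the function field of $\mathbb{P}^d$, and $F=LK^{\as}$. Then the cohomology of every such $Y$ is killed by abelian covers of projective space, together with Frobenius and birational modifications. We make no claim that the modifications can be omitted.

\item Degree one must be excluded. Let $Y$ be a smooth proper geometrically connected curve over a field $k$. Suppose that an alteration kills $\rH^1(Y,\sO_Y)$, and that its function field is purely inseparable over a Galois extension $L'/L$ with group $\Gamma$. By the Artin--Schreier sequence it also kills $\rH^1_{\et}(Y_{k^{\mathrm s}},\Fp)$. This space therefore embeds in $\mathrm{Hom}(\Gamma_0,\Fp)$, where $\Gamma_0\triangleleft\Gamma$ is the Galois group of $L'k^{\mathrm s}/Lk^{\mathrm s}$. So the image of $\mathrm{Gal}(k^{\mathrm s}/k)$ acting on $\rH^1_{\et}(Y_{k^{\mathrm s}},\Fp)$ is a quotient of $\Gamma$.
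\end{enumerate}
\end{remarks}

\section{Abelian Alterations in Mixed Characteristic}\label{mixed}

Fix a complete algebraically closed extension $C$ of $\Q_p$, with valuation ring $O_C$ and maximal ideal $\m$. A module is almost zero if it is killed by $\m$. Let $K$ be a finitely generated extension of $C$, and let $K^{\rad}$ be generated over $K$ by all $p$-power roots of elements of $K$. This is the maximal abelian pro-$p$ extension of $K$.

Let $Y$ be an integral proper flat $O_C$-scheme whose function field $L$ is finite over $K$, and put $F:=LK^{\rad}$. Define $F$-alterations $Y'\to Y$ as in Definition \ref{alt}. By resolution of singularities, those with smooth generic fibre $Y'_C$ are cofinal. Write $\cY'$ for the adic space associated to $Y'_C$, and fix $n\ge1$.

\subsection{Comparison with Galois cohomology}

The argument below only uses that the residue fields in the limit are perfectoid. This kind of pointwise argument also appears in \cite{He}.

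\begin{lemma}\label{generic}
For all $i$, $\ \varinjlim_{Y'}\rH^i_{\et}(Y'_C,\Z/p^n)\cong \rH^i(F,\Z/p^n)$.
\begin{proof}
The left-hand side is the cohomology of the limit of the \'etale topoi of the $Y'_C$ (\cite{SGA4} VI.8). This topos is coherent, so has enough points. Its points are compatible systems of geometric points, and its local rings are the strict henselisations $O_w^{\mathrm{sh}}$ of the valuation rings of $F$ containing $C$. If $j$ is the morphism from $(\Spec F)_{\et}$, the stalks of $\mathrm{R}^qj_*\Z/p^n$ are thus the groups $\rH^q(\mathrm{Frac}\,O_w^{\mathrm{sh}},\Z/p^n)$.

If $\Gamma$ is the value group of $O_w\cap K$, then the value group of $w$ lies between $\Gamma[1/p]$ and $\Gamma\otimes\Q$, so is $p$-divisible. As the residue characteristic is zero, the absolute Galois group of $\mathrm{Frac}\,O_w^{\mathrm{sh}}$ has order prime to $p$. Hence $\mathrm{R}j_*\Z/p^n=\Z/p^n$.
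\end{proof}
\end{lemma}

\begin{lemma}\label{analytic}
For all $i$, the map $\varinjlim_{Y'}\rH^i(Y',\sO/p^n)\to\varinjlim_{Y'}\rH^i_{\et}(\cY',\sO^+/p^n)$ is an almost isomorphism.
\begin{proof}
The ringed space $(\cY',\sO^+/p^n)$ is the limit of the admissible blow-ups of $Y'$ modulo $p^n$ (\cite{Sch1} Theorem 2.22), and these blow-ups are $F$-alterations. So the source is $\varinjlim \rH^i(\cY',\sO^+/p^n)$, computed in the analytic topology. By continuity, it suffices to compare analytic and \'etale cohomology on stalks at a point $(y')$ of $\varprojlim\cY'$.

Let $(\kappa,\kappa^+)$ be the completed union of the residue fields of the points $y'$. The analytic stalk is $\kappa^+/p^n$. Since \'etale cohomology commutes with limits (\cite{Hu} \S2.4), the stalks of the higher direct images from the \'etale site are the groups $\rH^q_{\et}(\mathrm{Spa}(\kappa,\kappa^+),\sO^+/p^n)$. If $\kappa$ is perfectoid, these are almost $\kappa^+/p^n$ for $q=0$, and almost zero for $q>0$ (\cite{Sch1} Proposition 7.13).

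The supports of the $y'$ in the schemes $Y'_C$ determine a valuation ring $O_w\subset F$ containing $C$, whose residue field $k(w)$ is dense in $\kappa$. Choose a transcendence basis $t_1,\ldots,t_d$ over $C$ for the residue field of $O_w\cap K$. Replacing $t_j$ by $1+p^Nt_j$, we may assume that the $t_j$ are units of $\kappa^+$. They lift to $K$, so have compatible $p$-power roots in $k(w)$, and $k(w)$ is algebraic over $C(t_1^{1/p^\infty},\ldots,t_d^{1/p^\infty})$. The completion of this field is a completed residue field of the perfectoid torus, so is perfectoid (\cite{Sch1} Corollary 6.7). Hence so is $\kappa$, being the completion of an algebraic extension.
\end{proof}
\end{lemma}

\begin{theorem}\label{comparison}
For all $i$, the $O_C$-modules $\varinjlim_{Y'}\rH^i(Y',\sO/p^n)$ and $\rH^i(F,\Z/p^n)\otimes O_C$ are naturally almost isomorphic.
\begin{proof}
For $Y'_C$ smooth, the primitive comparison theorem (\cite{Sch2} Theorem 5.1, with induction on $n$) states that
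\begin{equation}\label{primitive}
\rH^i_{\et}(Y'_C,\Z/p^n)\otimes O_C\to \rH^i_{\et}(\cY',\sO^+/p^n)
\end{equation}
is an almost isomorphism. Here algebraic and analytic \'etale cohomology are identified by \cite{Hu} \S3.7. Take the colimit, and apply Lemmas \ref{generic} and \ref{analytic}.
\end{proof}
\end{theorem}

\subsection{Kummer alterations and Bogomolov's conjecture}

\begin{corollary}
Assume that $L=K$. For $i>0$, $c\in \rH^i(Y,\sO/p^n)$ and $\varepsilon\in\m$, the class $\varepsilon c$ vanishes on an alteration of $Y$ whose function field is an abelian $p$-extension of $K$.
\begin{proof}
After a birational modification, we may assume that $Y_C$ is smooth. By \eqref{primitive}, the image of $\m c$ in \'etale cohomology comes from $\rH^i_{\et}(Y_C,\Z/p^n)\otimes O_C$. The norm residue theorem (\cite{Vo}) says that $\rH^i(K,\Z/p^n)$ is generated by products of Kummer classes, so it maps to zero in $\rH^i(K^{\rad},\Z/p^n)$. By Lemmas \ref{generic} and \ref{analytic}, the image of $c$ in $\varinjlim \rH^i(Y',\sO/p^n)$ is killed by $\m^2=\m$.
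\end{proof}
\end{corollary}

\begin{corollary}\label{equiv}
The following are equivalent:
\begin{enumerate}
\item $\cd_p\,K^{\ab}\le1$;
\item for every $Y$ as above and all $i\ge2$, the module $\varinjlim_{Y'}\rH^i(Y',\sO/p)$ is almost zero.
\end{enumerate}
\begin{proof}
Since $K^{\ab}/K^{\rad}$ has degree prime to $p$, the first condition says that $\cd_p\,K^{\rad}\le1$. This holds if and only if $\rH^i(F,\Z/p)=0$ for all $i\ge2$ and all finite extensions $F$ of $K^{\rad}$. Each such $F$ is $LK^{\rad}$ for some $Y$, so the result follows from Theorem \ref{comparison}.
\end{proof}
\end{corollary}

\begin{remark}\label{gap}
Theorem \ref{coherent} is the equal characteristic form of the second condition in Corollary \ref{equiv}, over an arbitrary Noetherian base and with exact vanishing. Its proof does not carry over to $O_C$. The last step of Theorem \ref{main} uses that the constant sheaf $\Fp$ is flabby, which holds because $\ZR(F)$ is irreducible. The corresponding space in mixed characteristic is $\varprojlim\cY'$, and this is not irreducible when $Y_C$ has positive dimension.
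\end{remark}

\end{document}
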